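# Minimum enclosing ball in time $\tilde O(nd+\min(n,d)^{3/2}/\sqrt\varepsilon)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute a $(1+\varepsilon)$-approximate minimum enclosing ball of $n$ points in $\mathbb R^d$ in time $\tilde O(nd+\min(n,d)^{3/2}/\sqrt\varepsilon)$. We compute a $(1-\varepsilon)$-approximate maximum inscribed ball of a polytope with $n$ constraints and aspect ratio $\alpha$ in time $\tilde O(nd+d^{3/2}\alpha/\varepsilon)$. For $n\ge d$, both bounds improve the accuracy-dependent term of Allen-Zhu, Liao and Yuan by a factor $n/d$. They also improve the later bounds obtained by ball acceleration. The same algorithm solves the maximum-margin problem in time $\tilde O(nd+\min(n,d)^{3/2}/\varepsilon)$.

## 1. Introduction

Norms are Euclidean unless marked otherwise. The notation $\tilde O$ hides polylogarithmic factors in $n$, $d$, $\alpha$, the inverse accuracy and the inverse failure probability. We work on a real RAM with unit-cost elementary functions and random sampling. We consider three problems.

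- **MinEB.** Given $n$ points in $\mathbb R^d$, find an enclosing ball whose radius is at most $1+\varepsilon$ times the minimum.
- **MaxIB.** Given $n$ halfspaces whose intersection is bounded and contains the origin, find an inscribed ball whose radius is at least $1-\varepsilon$ times the maximum. An upper bound $\alpha$ on the ratio of circumradius to inradius is given.
- **Maximum margin** (the primal $\ell_2$-$\ell_1$ matrix game). Given $a_1,\dots,a_n$ with $\|a_i\|\le1$, maximize $\min_i\langle a_i,x\rangle$ over $\|x\|\le 1$ to additive error $\varepsilon$.

### Previous results

Allen-Zhu, Liao and Yuan [ALY] solved MaxIB in time $\tilde O(nd+n\sqrt d\,\alpha/\varepsilon)$. The table lists the best first-order bounds we know for the other two problems, stated for dense inputs and without logarithmic factors.

| Source | MinEB | Maximum margin |
|---|---|---|
| Clarkson, Hazan, Woodruff [CHW] | $n/\varepsilon^2+d/\varepsilon$ | $(n+d)/\varepsilon^2$ |
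| Allen-Zhu, Liao, Yuan [ALY] | $nd+n\sqrt{d/\varepsilon}$ | |
| Carmon, Jin, Sidford, Tian [CJST1] | | $nd+\sqrt{nd(n+d)}/\varepsilon$ |
| Carmon, Jambulapati, Jin, Sidford [CJJS] | $nd+nd^{2/3}\varepsilon^{-1/3}+d/\varepsilon$ | $nd+n(d/\varepsilon)^{2/3}+d/\varepsilon^2$ |
| Karmarkar, O'Carroll, Sidford [KOS] | | $nd\,\varepsilon^{-2/3}+\varepsilon^{-2}$ |
| **This paper** | $nd+\min(n,d)^{3/2}/\sqrt\varepsilon$ | $nd+\min(n,d)^{3/2}/\varepsilon$ |

For $n\ge d$, interior point methods solve linear programs, and hence MaxIB, in time $\tilde O(nd+d^{5/2})$ [BLL+] or in about $n\times n$ matrix multiplication time [CLS].

### New results

**Theorem 1.** Let $a_1,\dots,a_n\in\mathbb R^d$ satisfy $\|a_i\|\le1$, let $b\in\mathbb R^n$ and $\delta\in(0,\frac12]$, and put
$$f(x)=\tfrac12\|x\|^2+\max_{i}\big(\langle a_i,x\rangle+b_i\big).$$
A randomized algorithm finds, with high probability, a point $x$ with $f(x)\le\min f+\delta$ in time
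$$\tilde O\big(nd+\min(n,d)^{3/2}/\sqrt\delta\big).$$

**Corollary 2.** With high probability one can solve

1. MinEB in time $\tilde O(nd+\min(n,d)^{3/2}/\sqrt\varepsilon)$;
2. MaxIB in time $\tilde O(nd+d^{3/2}\alpha/\varepsilon)$;
3. maximum margin in time $\tilde O(nd+\min(n,d)^{3/2}/\varepsilon)$.

By the AM–GM inequality, our bounds are at most every bound in the table, except where [CHW] runs in sublinear time.

For MinEB with $n\ge d$, the earlier first-order bounds are nearly linear only for $1/\varepsilon=\tilde O(d)$. Ours is nearly linear up to $1/\varepsilon=n^2/d$. For example, take $n=d^{5/4}$, with $1/\varepsilon=d^{3/2}$ for MinEB or $\alpha/\varepsilon=d^{3/4}$ for MaxIB. Our time is $\tilde O(nd)=\tilde O(d^{9/4})$. Every earlier bound above, including the interior point bounds, is at least $d^{5/2}$, even if the matrix multiplication exponent is 2.

We do not use fast matrix multiplication. Our logarithmic factors are large and not optimized. Interior point methods remain faster for very small $\varepsilon$, and the sparsity-sensitive bounds of [CJST1, CJST2, KOS] can be smaller on sparse inputs.

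### Method

As in [ALY], we rotate the input and run an accelerated coordinate method for $\tilde O(d+\sqrt{d/\delta})$ steps. Their steps cost $\Theta(n)$. Ours cost $\tilde O(d)$, with a total overhead of $\tilde O(nd)$. There are three ingredients.

1. After a small random shift of the constraints, only $\tilde O(d)$ of them are nearly active at any point. We keep these in a cache.
2. Heavy-hitter sketches detect the constraints that should enter the cache, at a cost that grows with the movement of the iterates. To bound this cost we add *damping terms* to the objective, one for each dyadic time scale. Resetting a damping term lowers the potential of the accelerated method by enough to pay for the detection.
3. Damping is harmless only if slacks change by a small factor on average. We ensure this by working relative to an approximate center of a level set. The same solver maintains that center.

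The damping and recentering arguments are the main new steps. Tracking slacks with sketches at many scales comes from [BLSS, CJJS], and keeping the trajectory independent of the sketches follows [CJJS]. The exponential-shift argument is that of [MPX]. Our damping function resembles the multilevel sketch of [CW], and Section 5 uses the iterative sketching idea of [PW].

## 2. Tools

Let $\operatorname{Hub}(s)=s^2/2$ for $|s|\le1$ and $\operatorname{Hub}(s)=|s|-\frac12$ otherwise. Write $s_+=\max(s,0)$. A function is *$L$-coordinate-smooth* if each partial derivative $\partial_j$ is $L$-Lipschitz along $e_j$. A ball of radius $R$ in $\mathbb R^d$ has an $r$-net of size at most $(1+2R/r)^d$.

We use three published results.

- **(T1)** [AC] Pad the dimension $d$ to a power of two. In time $\tilde O(nd)$, a randomized Hadamard rotation makes all entries of $n$ given vectors of norm $O(1)$ at most $\tilde O(d^{-1/2})$ in absolute value, with high probability.
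- **(T2)** [Tro] Given $A\in\mathbb R^{n\times d}$, a subsampled randomized Hadamard transform gives, in time $\tilde O(nd)$ and with high probability, a matrix $B$ with $\tilde O(n)$ columns and $AA^\top\preceq BB^\top\preceq2AA^\top$.
- **(T3)** [Nes] On a $1$-strongly convex, $L$-coordinate-smooth function of $m$ variables, accelerated coordinate descent reduces the expected error to $\epsilon$ times the initial error in $O(m\sqrt L\log(2/\epsilon))$ steps. A step takes linear combinations of $O(1)$ stored vectors, evaluates one partial derivative and changes one coordinate.

We also need a standard form of sparse recovery [CCF, LNNT].

**Lemma 3.** Let $W\ge\ln(3N)$ and $m\ge1$. There is a random matrix $\Pi_m$ with $N$ columns, $mW^{O(1)}$ rows and $W^{O(1)}$ nonzeros per column, and a decoder running in time $mW^{O(1)}$, with the following property. For each fixed $a$ with $\sum_i\min(1,a_i^2)\le m$, with probability at least $1-e^{-W}$, the decoder maps $\Pi_ma$ to the list of nonzero entries of a vector $\hat a$ with $\|\hat a-a\|_\infty\le1/W$.

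*Proof.* Hash the indices into $CmW^3$ buckets with random signs, where $C$ is a large constant. For each bucket store the signed sum and, for each bit position, the signed sum over the indices having that bit set.

Fix $i$. With probability at least $0.9$, no other entry of magnitude at least 1 shares its bucket, and, by Chebyshev's inequality, the other entries contribute less than $1/(3W)$ in magnitude to each of these $O(W)$ sums. In that case the bucket estimates $a_i$ within $1/(3W)$, and it reveals the bits of $i$ if $|a_i|\ge1/W$. Take $O(W)$ independent repetitions, read one candidate index from each bucket, and give each candidate its median estimate. ∎

## 3. A damped coordinate method

Let $I\ne\emptyset$ and $J$ be disjoint index sets with $|I|+|J|=N$. For $i\in I\cup J$, let $v_i(x)=\langle u_i,x\rangle+v_i(0)$ be a given affine function on $\mathbb R^d$. Consider
$$F(x)=\psi(x)+\max_{i\in I}v_i(x)+\sum_{i\in J}\kappa_i\,h(v_i(x)).$$

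**Proposition 4.** There is an absolute constant $C_0$ such that the following holds. Let $K,\Lambda\ge2$, and let $W\ge C_0\ln(NdK\Lambda)$ be an integer. Assume:

- **(A1)** $\|u_i\|_\infty\le\Lambda$ and $\kappa_i\ge1/(Kd)$.
- **(A2)** $\psi$ is convex, differentiable and $\Lambda^2$-coordinate-smooth, with $|\partial_j\psi|\le\Lambda$. Its value and any one partial derivative can be computed in time $O(d)$.
- **(A3)** $h$ is convex and vanishes on $(-\infty,0]$, and $h'$ is $1$-Lipschitz with values in $[0,1]$. Both $h$ and $h'$ can be computed in time $O(1)$.
- **(A4)** $F\ge1$ and $F(0)\le K$. For every $x$, each of the four quantities
$$\|x\|,\qquad \frac1N\sum_i|\langle u_i,x\rangle|,\qquad \Big|\max_{i\in I}v_i(x)\Big|,\qquad \sum_{i\in J:\ v_i(x)\ge-W^3}\kappa_i$$
is at most $KF(x)$.

Then in time $(Nd+d^2\Lambda)(KW)^{O(1)}$ one can find, with probability at least $1/2$, a point $x$ with $F(x)\le\min F+W^3$.

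The rest of this section is the proof. By (A4), $F$ has a minimizer $x^\circ$, and the four quantities at $x^\circ$ are at most $K^2$. Set
$$k=dW,\quad Q=K^4W^3,\quad Z=2KQ,\quad \eta=\frac1{4Z\Lambda},\quad \tau=\frac\eta d,\quad T=\lceil K^4/\tau\rceil .$$
By taking $C_0$ large, we may assume that $W$ exceeds any given constant. We may also assume that the logarithm of any fixed polynomial in $N,d,K,\Lambda,W$ is an arbitrarily small fraction of $W$. This justifies all the union bounds below.

### 3.1 Preprocessing

For $i\in I$, draw independent $X_i\sim\mathrm{Exp}(1)$ and put $\tilde v_i=v_i+3W(X_i-\ln(100N))$. For $i\in J$, put $\tilde v_i=v_i$. Let $\theta(x)=\max_{i\in I}\tilde v_i(x)$.

For each $m\in\{k,2k,4k,\dots\}$ with $m\le N$, draw $k$ independent vectors $\beta=\sum_i\xi_iu_i$. Here the $\xi_i$ are independent, equal to $1$ and to $-1$ with probability $1/(2m)$ each, and $0$ otherwise. Give each such vector the weight $\pi_\beta=m/(kN)$. There are at most $kW$ vectors, their total weight is at most 2, and they can be built in expected time $O(Nd)$. Define
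$$R(x)=\sum_\beta\pi_\beta\operatorname{Hub}(\langle\beta,x\rangle),\qquad R_1(x)=\sum_\beta\pi_\beta|\langle\beta,x\rangle|,\qquad \operatorname{mov}(x)=\sum_i\min(1,\langle u_i,x\rangle^2).$$
Then $R_1$ is a seminorm, and
$$R\le R_1\le R+1,\qquad |R(x)-R(y)|\le R_1(x-y).\tag{1}$$

**Lemma 5.** With probability at least $0.9$, all of the following hold.

- (a) $v_i-W^2\le\tilde v_i\le v_i$ for all $i$.
- (b) For every $\|x\|\le Z$, at most $k$ indices $i\in I$ have $\tilde v_i(x)\ge\theta(x)-2W-2$.
- (c) For every $\|x\|\le3Z$, $\operatorname{mov}(x)\le\max\{k,\,WNR(x)\}$.
- (d) $\sum_\beta\pi_\beta\beta_j^2\le W^3\Lambda^2$ for every coordinate $j$.
- (e) $R_1(x^\circ)\le WK^2$.

*Proof.* Each part fails with probability at most $0.01$.

(a) This holds whenever all $X_i\le\ln(100N)$.

(b) We may assume $|I|>k$. Fix $x$. Condition on the $(k+1)$-st largest value $\tilde v_i(x)$, $i\in I$, and on which $k$ indices exceed it. By memorylessness, each of these independently exceeds it by more than $3W$ with probability at least $1/e$. So the probability that more than $k$ values lie within $3W$ of the maximum is at most $(1-1/e)^k$. Take a union bound over a $1/(\Lambda\sqrt d)$-net. Moving to the net changes each value by at most 1, and $2W+4\le3W$.

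(c) Fix $m$ and a point $x$ with $\operatorname{mov}(x)\ge m/2$, and write $a_i=\langle u_i,x\rangle$. We claim that a vector $\beta$ of level $m$ has $|\langle\beta,x\rangle|\ge\frac14$ with probability at least $\frac1{25}$.

Suppose at least $m/4$ indices have $|a_i|\ge1$. Then one of them has $\xi_i\ne0$ with probability at least $1-e^{-1/4}$. At least one of its two signs gives $|\langle\beta,x\rangle|\ge1$, so the claim holds.

Otherwise $Y=\sum_{|a_i|<1}\xi_ia_i$ has variance $s^2\ge\frac14$, and $\mathbb EY^4\le3s^4+s^2\le7s^4$. The Paley–Zygmund inequality gives $\Pr(|Y|\ge\frac14)\ge\frac9{112}$. Adding the independent symmetric remainder loses at most a factor 2 in this probability. This proves the claim.

By a Chernoff bound, at least $k/50$ vectors of level $m$ have $|\langle\beta,x\rangle|\ge\frac14$, except with probability $e^{-k/200}$. Take a union bound over all levels and over a $1/(8N\Lambda\sqrt d)$-net. Moving to the net changes each $\langle\beta,x\rangle$ by at most $\frac18$ and $\operatorname{mov}(x)$ by at most $\frac14$.

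Now let $\|x\|\le3Z$ and $\operatorname{mov}(x)\ge k$. Choose the level with $m\le\operatorname{mov}(x)<2m$. Then
$$R(x)\ge\frac m{kN}\cdot\frac k{50}\cdot\frac1{128}\ge\frac{\operatorname{mov}(x)}{WN}.$$

(d) By Bernstein's inequality, a vector of level $m$ has $|\beta_j|\le W\Lambda\sqrt{N/m}$ except with probability $2e^{-W}$. If this holds for all $\beta$ and $j$, each level contributes at most $W^2\Lambda^2$.

(e) Each level contributes at most $\frac1N\sum_i|\langle u_i,x^\circ\rangle|\le K^2$ in expectation, and there are at most $W/100$ levels. Apply Markov's inequality. ∎

From now on, fix an outcome satisfying Lemma 5.

### 3.2 The ideal process

We first define a process without regard to its cost. It keeps points $x_t,z_t$ and a cache $C_t\subseteq I\cup J$. Each cached index has a reference value $\bar v_i$. For a set $C$ that meets $I$, let
$$F_C(x)=\psi(x)+\ln\sum_{i\in C\cap I}e^{\tilde v_i(x)}+\sum_{i\in C\cap J}\kappa_ih(v_i(x)).$$
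For $0\le\ell\le\log_2T$, let $t_\ell=2^\ell\lfloor t/2^\ell\rfloor$. The damped objective at time $t$ is the convex function
$$H_t(x)=F_{C_t}(x)+\frac1Z\Big[\sum_\ell\big(R(x-x_{t_\ell})+R(x)\big)+\frac1N\sum_{i\in C_t}\operatorname{Hub}(\tilde v_i(x)-\bar v_i)\Big].$$

Start with $x_0=z_0=0$ and an empty cache. For $t=0,1,\dots$ do the following.

1. **Evict** every cached $i$ with $|\tilde v_i(x_t)-\bar v_i|\ge1$.
2. **Insert.** Draw a single $E_t\sim\mathrm{Exp}(1)$. Insert every uncached $i\in I$ with $\tilde v_i(x_t)\ge\theta(x_t)-W-E_t$, and every uncached $i\in J$ with $v_i(x_t)\ge-W-E_t$. Set $\bar v_i=\tilde v_i(x_t)$ for each inserted index. The resulting cache is $C_t$.
3. **Stop** if $t=T$, and output $\frac1T\sum_{t'<T}x_{t'}$. Otherwise, stop with failure if $E_t>W$, $H_t(x_t)>Q$ or $\|z_t\|>Q$.
4. **Step.** Let $y_t=(1-\tau)x_t+\tau z_t$. Choose $j\in[d]$ uniformly, put $g=\partial_jH_t(y_t)$, and set
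$$x_{t+1}=y_t-\eta^2g\,e_j,\qquad z_{t+1}=z_t-\eta g\,e_j.$$

Let $\sigma\le T$ be the stopping time. The cache $C_t$ contains an index attaining $\theta(x_t)$ and every $i\in J$ with $v_i(x_t)\ge0$. By Lemma 5(a),
$$H_t(x_t)\ge F_{C_t}(x_t)\ge F(x_t)-W^2,\qquad F_{C_t}(x)\le F(x)+\ln N\ \text{ for all }x.\tag{2}$$
In particular, for $t<\sigma$ we have $F(x_t)\le2Q$, so **the four quantities in (A4) at $x_t$ are at most $Z$**.

For $1\le t\le\sigma$, define
$$D_t=\sum_{\ell:\ 2^\ell\mid t}R(x_t-x_{t-2^\ell})+\frac{\#\{\text{evictions at time }t\}}{2N}.$$

**Lemma 6.** Let $t<\sigma$.

- (i) $|C_t|\le d(KW)^{O(1)}$.
- (ii) $H_t$ is $\eta^{-2}$-coordinate-smooth, and $|\partial_jH_t|\le2Z\Lambda$ everywhere.
- (iii) $\|x_{t+1}\|\le Z+1$, and $\theta(x_{t+1})$ is attained by an index in $C_t$.
- (iv) $H_{t+1}(x_{t+1})\le H_t(x_{t+1})-D_{t+1}/Z+1/T$.

*Proof.* (i) A cached $i\in J$ has $v_i(x_t)>\bar v_i-1\ge-2W-1$. Hence $\sum_{i\in C_t\cap J}\kappa_i\le Z$, and so $|C_t\cap J|\le ZKd$.

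Group the indices of $C_t\cap I$ by the value of $\lfloor\theta\rfloor$ at their latest insertion. Since $|\theta|\le2Z$ at those times, there are at most $5Z$ groups. Consider the group with value $q$, and let $t'$ be the latest insertion time of any of its members. All members were in $C_{t'}$ with their present reference values. So each satisfies
$$\tilde v_i(x_{t'})>\bar v_i-1\ge q-2W-1\ge\theta(x_{t'})-2W-2.$$
By Lemma 5(b), the group has at most $k$ members.

(ii) The three terms of $F_{C_t}$ have coordinate smoothness at most $\Lambda^2$, $\Lambda^2$ and $Z\Lambda^2$. Their partial derivatives are bounded by $\Lambda$, $\Lambda$ and $Z\Lambda$. By Lemma 5(d) and Cauchy–Schwarz, the corresponding bounds for $R$ are $W^3\Lambda^2$ and $W^2\Lambda$. For the normalized sum over the cache they are $\Lambda^2$ and $\Lambda$. There are at most $2W$ copies of $R$, each with coefficient $1/Z$. So the totals are at most $2Z\Lambda^2\le\eta^{-2}$ and $2Z\Lambda$.

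(iii) We have $\|y_t\|\le Z$ and $\eta^2|g|\le1$, which gives the norm bound. For every $i$,
$$|\langle u_i,x_{t+1}-x_t\rangle|\le\tau\Lambda\sqrt d\cdot2Z+\eta^2\cdot2Z\Lambda^2\le1.$$
So every $i\in I\setminus C_t$ has $\tilde v_i(x_{t+1})\le\max_{i'\in C_t\cap I}\tilde v_{i'}(x_{t+1})-W+2$.

(iv) Similarly, every $i\in J\setminus C_t$ has $v_i(x_{t+1})<0$. Therefore
$$F_{C_{t+1}}(x_{t+1})\le F_{I\cup J}(x_{t+1})\le F_{C_t}(x_{t+1})+Ne^{2-W}\le F_{C_t}(x_{t+1})+1/T.$$
Now compare the brackets in $H_t$ and $H_{t+1}$ at the point $x_{t+1}$. If $2^\ell\mid t+1$, the term $R(x_{t+1}-x_{t+1-2^\ell})$ is replaced by $0$. Each eviction removes at least $1/(2N)$, and each insertion adds $0$. Nothing else changes. ∎

The next lemma proves convergence and bounds the total movement with a single potential.

**Lemma 7.** We have $\mathbb E\sum_{t=1}^\sigma D_t\le Z^2$. With probability at least $0.9$, the ideal process outputs a point with $F\le F(x^\circ)+W^3$.

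*Proof.* Put $\Phi_t=H_t(x_t)+W^2+\frac12\|z_t-x^\circ\|^2$. By (2), $H_t(x_t)+W^2\ge0$. Condition on the history up to step 4 at a time $t<\sigma$. By Lemma 6(ii), $H_t(x_{t+1})\le H_t(y_t)-\eta^2g^2/2$. Also,
$$\mathbb E\tfrac12\|z_{t+1}-x^\circ\|^2=\tfrac12\|z_t-x^\circ\|^2+\tau\langle\nabla H_t(y_t),x^\circ-z_t\rangle+\mathbb E\,\eta^2g^2/2.$$
Since $\tau(x^\circ-z_t)=(1-\tau)x_t+\tau x^\circ-y_t$, convexity gives
$$H_t(y_t)+\tau\langle\nabla H_t(y_t),x^\circ-z_t\rangle\le(1-\tau)H_t(x_t)+\tau H_t(x^\circ).$$
Together with Lemma 6(iv), these yield
$$\mathbb E[\Phi_{t+1}+D_{t+1}/Z]\le\Phi_t+\tau\big(H_t(x^\circ)-H_t(x_t)\big)+1/T.\tag{3}$$

We next bound the effect of damping on $H_t(x^\circ)-H_t(x_t)$. By (1) and Lemma 5(e), each $\ell$ contributes to the difference of the brackets at most
$$R_1(x^\circ-x_t)+R_1(x^\circ)-R(x_t)\le2R_1(x^\circ)+1\le3WK^2.$$
The cache terms contribute at most $\frac1N\sum_i|\langle u_i,x^\circ-x_t\rangle|\le K^2+Z$. The total is at most $3Z$. By (2),
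$$H_t(x^\circ)-H_t(x_t)\le F(x^\circ)-F(x_t)+2W^2.$$

Multiply (3) by the indicator of $t<\sigma$, sum over $t$ and take expectations. Using $\tau T\le2K^4$ and $\Phi_0\le K+\ln N+W^2+K^4/2$, we obtain
$$\mathbb E\Big[\Phi_\sigma+\frac1Z\sum_{t=1}^\sigma D_t+\tau\sum_{t<\sigma}\big(F(x_t)-F(x^\circ)\big)\Big]\le8K^4W^2=\frac{8Q}W.$$
All three terms are nonnegative, so the bound on $\sum D_t$ follows.

If the process stops because $H_t(x_t)>Q$ or $\|z_t\|>Q$, then $\Phi_\sigma>Q$. So, except with probability $8/W+Te^{-W}$, the process reaches time $T$ and the third term is at most $Q$. By convexity the output then has error at most $Q/(\tau T)\le W^3$. ∎

### 3.3 Implementation

Let $U$ be the matrix with rows $u_i$. Independently of everything above, draw the matrices $\Pi_m$ of Lemma 3 for $m=k,2k,\dots$, up to the first value that is at least $N$. Compute all the products $\Pi_mU$, in time $(Nd+d^2)W^{O(1)}$.

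**Exact quantities.** Store $x_t$ and $z_t$ explicitly. Maintain their inner products with every $\beta$, with every cached $u_i$, and with every row of $\Pi_kU$. Step 4 updates each such inner product in time $O(1)$. For each anchor $x_{t_\ell}$, store the point and its inner products with the vectors $\beta$ and the rows of $\Pi_kU$.

By Lemma 6(i), steps 1, 3 and 4 then cost $d(KW)^{O(1)}$ per iteration, apart from a single extra $O(N)$ at time $\sigma$. By Lemma 6(iii), $\theta(x_t)$ can be read from the previous cache; at $t=0$ we compute it directly. The total over $T$ iterations is $d^2\Lambda(KW)^{O(1)}+O(N)$.

**Approximate values of all constraints.** At time $t\ge1$, let $2^\ell$ be the largest power of two dividing $t$, and let $w=x_t-x_{t-2^\ell}$. Then $\|w\|\le3Z$ and $R(w)\le D_t$. Take the smallest available $m\ge\min\{N,WNR(w)\}$. By Lemma 5(c), $\operatorname{mov}(w)\le m$. So decoding $\Pi_mUw$ estimates $Uw$ within $1/W$ in every coordinate.

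If $m=k$, we already have $\Pi_mUw$, and the cost is $dW^{O(1)}$. Otherwise $m\le2WND_t$, and we multiply $\Pi_mU$ by $w$ at cost $NdD_tW^{O(1)}$.

The binary expansion of $t$ splits $[0,t]$ into at most $W$ intervals that have already been decoded. Adding their estimates to $\tilde v(0)$ gives a vector $\hat v$ with $\|\hat v-\tilde v(x_t)\|_\infty\le1$. Each sparse estimate enters this sum once and leaves it at most once. So within the same time bound we maintain $\hat v$, and keep the uncached indices of $I$ and of $J$ in two search trees keyed by $\hat v_i$. By Lemma 7, the expected total cost is $(Nd+d^2\Lambda)(KW)^{O(1)}$.

**Insertions.** In step 2, list the uncached indices for which $\hat v_i$ is at least the insertion threshold minus 1. For each, compute $\langle u_i,x_t\rangle$ and $\langle u_i,z_t\rangle$ in time $O(d)$ and apply the exact insertion test. This finds every required insertion.

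Each examined index has true value at least its threshold minus 2. For every real $s$,
$$\Pr(E_t\ge s-2)\le e^2\Pr(E_t\ge s).$$
Condition on the history of the ideal process just before $E_t$ is drawn. The expected number of uncached indices with value at least their threshold minus 2 is then at most $e^2$ times the expected number inserted. The total number of insertions is at most $N$ plus the number of evictions, and hence at most $N+2N\sum_tD_t$. By Lemma 7, the examinations cost $O(NdZ^2)$ in expectation.

**Independence.** The ideal process does not involve the matrices $\Pi_m$. So, with probability at least $1-Te^{-W}$, all decodings of its increments are correct. On this event, by induction on $t$, the implementation coincides with the ideal process. Its cost is then bounded by the quantities above, which are functions of the ideal process alone.

Finally, abort the computation if it exceeds a large constant times the expected-time bound. The overall success probability is at least $1/2$. This proves Proposition 4. ∎

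## 4. Centering, and Theorem 1 for $n\ge d$

By (T1), assume $\|a_i\|_\infty\le a_{\max}=\tilde O(d^{-1/2})$, with $a_{\max}\le 1$. Let $x^*$ minimize $f$ and put $f^*=f(x^*)$. Optimality gives $-x^*\in\operatorname{conv}\{a_i\}$, so $\|x^*\|\le1$ and $\|x^*\|_\infty\le a_{\max}$.

For $p=(x,t)\in\mathbb R^{d+1}$, define
$$\phi(p)=t+\tfrac12\|x\|^2,\qquad s_i(p)=t-\langle a_i,x\rangle-b_i,$$
$$P_\nu=\{p:\ s_i(p)\ge0\text{ for all }i,\ \ \phi(p)\le\nu\}.$$
By strong convexity, every $p=(x,t)\in P_\nu$ satisfies
$$f^*+\tfrac12\|x-x^*\|^2\le f(x)\le\phi(p)\le\nu.\tag{4}$$

### 4.1 A measure of centrality

We want a point $c\in P_\nu$ for which $\frac1n\sum_is_i(p)/s_i(c)$ is polylogarithmic throughout $P_\nu$, as it would be at the analytic center. We control this average through a concave surrogate.

Let $L=O(\log 2n)$ be the least positive integer with $2^{L-1}>2^{23}L^4n$. Put $M=2^{20}L^4$ and $\lambda=1/(64L)$. Define
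$$\mu(w)=w-\operatorname{Hub}((w-1)_+),\qquad g(w)=\sum_{\ell=0}^{L-1}2^\ell\mu(w/2^\ell).$$
The function $\mu$ is concave and nondecreasing. It equals $w$ for $w\le1$ and $3/2$ for $w\ge2$. For $w\ge0$ and $r\ge1$,
$$\min(w,2^{L-1})\le g(w)\le Lw,\qquad g(rw)\le r\,g(w).$$
For a point $c$ with positive slacks, let
$$w_i(p)=\frac{s_i(p)}{s_i(c)},\qquad G_c(p)=\frac1n\sum_ig(w_i(p)),\qquad G^*(c,\nu)=\max_{P_\nu}G_c .$$
If $G^*(c,\nu)\le8M$, then $g(w_i(p))\le8Mn<2^{L-1}$ on $P_\nu$. Hence
$$w_i(p)\le g(w_i(p))<2^{L-1}\quad\text{and}\quad\frac1n\sum_iw_i(p)\le8M\qquad\text{for all }p\in P_\nu.\tag{5}$$

**Lemma 8 (recentering).** Suppose $G^*=G^*(c,\nu)\le8M$, and $p\in P_\nu$ satisfies $G_c(p)\ge G^*-3$. Then $c'=(1-\lambda)c+\lambda p$ satisfies
$$G^*(c',\nu)\le(1-\lambda)G^*+\lambda M/2.$$

*Proof.* Fix $p'\in P_\nu$. Write $w_i=w_i(p)$, $w_i'=w_i(p')$ and $K_0=128L^2$. Define
$$\mathcal A=\{i:\ w_i\le K_0,\ w'_i\ge16K_0\},\qquad \mathcal B=\{i:\ w_i>K_0\}.$$
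Let $\Sigma_{\mathcal A}$ and $\Sigma_{\mathcal B}$ be the sums of $g(w_i')/n$ over these two sets.

For $i\in\mathcal A$, choose $\ell$ with $w_i'/2^\ell\in[2,4)$. By (5), $0\le\ell\le L-1$. Also $w_i/2^\ell\le\frac14$. At the midpoint of $w_i/2^\ell$ and $w_i'/2^\ell$, the function $\mu$ is at least 1, while the average of its two endpoint values is at most $\frac78$. All other terms of $g$ are concave, so
$$g\Big(\frac{w_i+w_i'}2\Big)-\frac{g(w_i)+g(w_i')}2\ge\frac{2^\ell}8\ge\frac{w_i'}{32}\ge2\lambda\, g(w_i').$$
Using concavity for the remaining indices,
$$G^*\ge G_c\Big(\frac{p+p'}2\Big)\ge\frac{G^*-3}2+\frac{\Sigma_{\mathcal A}+\Sigma_{\mathcal B}}2+2\lambda\Sigma_{\mathcal A}.$$
That is, $(1+4\lambda)\Sigma_{\mathcal A}+\Sigma_{\mathcal B}\le G^*+3$.

Changing the center from $c$ to $c'$ divides $w_i'$ by $1-\lambda+\lambda w_i\ge1-\lambda$. We bound the new terms in three cases.

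- On $\mathcal A$, the new term is at most $g(w_i')/(1-\lambda)\le(1-\lambda)(1+4\lambda)g(w_i')$.
- On $\mathcal B$, the divisor is at least $\lambda K_0=2L$. The new term is at most $w_i'/2\le(1-\lambda)g(w_i')$.
- Elsewhere $w_i'<16K_0$, so the new term is at most $32LK_0=4096L^3$.

Therefore $G_{c'}(p')\le(1-\lambda)(G^*+3)+4096L^3$. Since $\lambda M/2=8192L^3$, the lemma follows. ∎

### 4.2 Optimizing over a centered level set

Call $(c,\nu,\Delta)$ *admissible* if $\delta/4\le\Delta\le1$ and
$$\min_is_i(c)\ge\frac\Delta{25},\qquad \nu-\phi(c)\ge\frac\Delta{25},\qquad \nu\le f^*+4\Delta,\qquad G^*(c,\nu)\le8M.$$
Let $W=\lceil C_1\ln(2nd/\delta)\rceil$, where $C_1$ is a large constant.

**Lemma 9.** Given an admissible triple, each of the following can be found in time $\tilde O(nd+d^{3/2}/\sqrt\delta)$, with probability $1-e^{-\Omega(W)}$:

- (a) a point $p\in P_\nu$ with $\phi(p)\le f^*+\Delta/2$;
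- (b) a point $p\in P_\nu$ with $G_c(p)\ge G^*(c,\nu)-3$.

*Proof.* **Local coordinates.** Write $c=(x_c,t_c)$ and use coordinates $\zeta=(y,q)\in\mathbb R^{d+1}$ given by
$$x=x_c+\sqrt\Delta\,y,\qquad t=t_c-\sqrt\Delta\,\langle x_c,y\rangle+\Delta q.$$
In these coordinates,
$$\phi=\phi(c)+\Delta\big(q+\tfrac12\|y\|^2\big),\qquad w_i=1+\frac{\Delta q-\sqrt\Delta\,\langle a_i+x_c,y\rangle}{s_i(c)}.$$
By (4), $\|x_c\|_\infty\le a_{\max}+\sqrt{8\Delta}$. So the coefficients of every $w_i$ are bounded by some $\Lambda_0\ge1$ with
$$\Lambda_0=O(1+a_{\max}/\sqrt\delta).$$
Again by (4), on $P_\nu$ we have $\|y\|\le2\sqrt8<6$ and $|q|\le20$, so $\|\zeta\|\le21$.

To bound derivatives globally, replace $\phi$ by
$$\hat\phi=\phi(c)+\Delta\Big(q+36\sum_j\operatorname{Hub}(y_j/6)\Big),$$
which equals $\phi$ when $\|y\|\le6$. Put $\chi=(\hat\phi-\nu)/(\nu-\phi(c))$. This function is convex, $\chi(0)=-1$, and its partial derivatives and coordinate smoothness are $O(1)$. The convex set $\{w\ge0,\ \chi\le0\}$ agrees with $P_\nu$ on $\{\|y\|\le6\}$, and $P_\nu$ lies in $\{\|y\|<6\}$. So the two sets are equal.

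For any $\zeta$, define its violation and its retraction by
$$\xi=\chi(\zeta)_++\max_i\,(-w_i(\zeta))_+,\qquad \zeta'=\frac\zeta{1+\xi}.$$
Then $w_i(\zeta')=\frac{w_i(\zeta)+\xi}{1+\xi}\ge0$ and $\chi(\zeta')\le\frac{\chi(\zeta)-\xi}{1+\xi}\le0$. Hence $\zeta'\in P_\nu$.

**The function to maximize.** Let $B=9M$. In each case we define a concave function $Y$ on $\mathbb R^{d+1}$ with $0\le Y\le B$ on $P_\nu$, such that maximizing $Y$ over $P_\nu$ to additive error 1 solves the task.

For (a), take $Y=2(\nu-\hat\phi)/\Delta$ and $J=\emptyset$.

For (b), let $k'=MWd$. Put each pair $(i,\ell)$, with $i\in[n]$ and $0\le\ell<L$, into a set $J$ independently with probability $\rho_\ell=\min(1,k'2^\ell/n)$. Set
$$\kappa_{i\ell}=\frac{2^\ell}{n\rho_\ell}\ge\frac1{k'},\qquad Y=\sum_{(i,\ell)\in J}\kappa_{i\ell}\,\mu(w_i/2^\ell).$$
At a fixed point of $P_\nu$ we have $\mathbb EY=G_c\le8M$, and each nondeterministic summand lies in $[0,1.5/k']$. Bernstein's inequality gives
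$$\Pr\big(|Y-G_c|>\tfrac12\big)\le2e^{-k'/(100M)}=2e^{-Wd/100}.$$
Both functions are $nL\Lambda_0\sqrt{d+1}$-Lipschitz. A union bound over a net of $P_\nu$ shows that $|Y-G_c|\le1$ on all of $P_\nu$, with probability $1-e^{-\Omega(W)}$. Assume that this holds. Then $Y$ has the required properties.

**An exact penalty.** Let $S=2W^3$ and define
$$F(\zeta)=1+S\big(B-Y(\zeta)\big)+\ln\big(1+e^{2SB\chi(\zeta)}\big)+2SB\max_i\,(-w_i(\zeta))_+ .$$
Concavity and $Y(0)\ge0$ give $Y(\zeta)\le(1+\xi)Y(\zeta')\le Y(\zeta')+B\xi$. The last two terms of $F$ sum to at least $2SB\xi$. Hence
$$F(\zeta)\ge1+S\big(B-Y(\zeta')\big)+SB\xi\ \ge\ 1+\xi.\tag{6}$$
On the other hand, $\min F\le2+S(B-\max_{P_\nu}Y)$. So $F(\zeta)\le\min F+W^3$ implies $Y(\zeta')\ge\max_{P_\nu}Y-1$.

**Applying Proposition 4.** Let $I$ index the $n+1$ affine functions $0$ and $-2SBw_i$. For $(i,\ell)\in J$, put $v_{i\ell}=S(w_i/2^\ell-1)$. Let $h(v)=S\operatorname{Hub}(v_+/S)$, which satisfies (A3). Then
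$$-S\mu(w_i/2^\ell)=-Sw_i/2^\ell+h(v_{i\ell}).$$
Let $\psi$ collect all terms of $F$ other than the maximum and the $h$-terms. In case (b) it includes the affine function $-S\sum_J\kappa_{i\ell}w_i/2^\ell$, which we compute once. Its coefficients are at most $SB\Lambda_0$, because $\sum_J\kappa_{i\ell}/2^\ell=Y(0)\le B$. Thus (A1) and (A2) hold with $\Lambda=O(SB\Lambda_0)$ and any $K\ge MW$. Also $n<N\le n(L+2)$.

For (A4), note first that $F(0)\le2+SB$. By (6), it suffices to bound each of the four quantities by $W^{O(1)}(1+\xi)$.

- We have $\|\zeta\|\le21(1+\xi)$.
- By (5), $\sum_i|w_i(\zeta)-1|=(1+\xi)\sum_i|w_i(\zeta')-1|\le(1+\xi)(8M+1)n$. Each $i$ gives rise to at most $L+1$ affine functions. Their linear parts are multiples of $w_i-1$ by factors of magnitude at most $2SB$.
- The maximum over $I$ lies in $[0,2SB\xi]$.
- If $v_{i\ell}(\zeta)\ge-W^3$, then $w_i(\zeta)/2^\ell\ge\frac12$, and so $\mu(w_i(\zeta')/2^\ell)\ge\frac1{2(1+\xi)}$. The total weight of such pairs is therefore at most $2(1+\xi)Y(\zeta')\le2B(1+\xi)$.

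So (A4) holds with $K=W^{O(1)}$. For large $C_1$, the condition $W\ge C_0\ln(N(d+1)K\Lambda)$ also holds. Run Proposition 4 independently $W$ times, keep the point $\zeta$ with the least value of $F$, and return $\zeta'$. Since $n\ge d$, the time is $\tilde O(nd+d^2\Lambda_0)=\tilde O(nd+d^{3/2}/\sqrt\delta)$. ∎

### 4.3 The outer loop

At the start of each phase we maintain
$$\min_is_i(c)\ge\Delta,\qquad \nu-\phi(c)\ge\Delta,\qquad \nu\le f^*+4\Delta,\qquad G^*(c,\nu)\le8M.\tag{7}$$
The first two conditions imply $\nu\ge f^*+2\Delta$.

Initially take $\Delta=1$, $c=(0,\max_ib_i+1)$ and $\nu=\max_ib_i+2$. The first three conditions hold, since $f^*\ge\max_ib_i-\frac12$. On $P_\nu$ we have $t\le\nu$ and, by (4), $\|x\|<4$. So $w_i\le6$ and $G^*\le6L$, which gives the fourth.

While $4\Delta>\delta$, run the following phase.

**Recenter.** Repeat $3/\lambda$ times: find $p$ by Lemma 9(b), and replace $c$ by $(1-\lambda)c+\lambda p$.

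Each repetition multiplies every $s_i(c)$, and $\nu-\phi(c)$, by at least $1-\lambda$. Since $(1-\lambda)^{3/\lambda}\ge\frac1{25}$, Lemma 8 shows that the triple stays admissible. At the end,
$$G^*(c,\nu)\le M/2+7.5\,e^{-3}M\le M.$$

**Advance.** Find $p$ by Lemma 9(a), and set
$$c'=\tfrac78p+\tfrac18c+(0,\Delta/2),\qquad \nu'=\phi(c')+\Delta/2,\qquad \Delta'=\Delta/2.$$
Then $s_i(c')\ge s_i(c)/8+\Delta'$ and $\nu'-\phi(c')=\Delta'$. By convexity of $\phi$,
$$\nu'\le f^*+\tfrac7{16}\Delta+\tfrac12\Delta+\Delta\le f^*+2\Delta=f^*+4\Delta'.$$
In particular $\nu'\le\nu$, so $P_{\nu'}\subseteq P_\nu$. Each $w_i$ grows by a factor of at most 8, so $G^*(c',\nu')\le8G^*(c,\nu)\le8M$. Thus (7) holds for $(c',\nu',\Delta')$.

When the loop ends, $f(x_c)\le\nu\le f^*+\delta$. The loop makes $O(L\log(1/\delta))$ calls to Lemma 9, and all of them succeed with probability at least $0.9$. Repeating the algorithm and keeping the least value of $f$ amplifies this probability. This proves Theorem 1 for $n\ge d$. ∎

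## 5. Theorem 1 for $d>n$

Let $A$ have rows $a_i$, and put $\vartheta=\delta/(2\ln2n)$. Define $\operatorname{smax}(s)=\vartheta\ln\sum_ie^{s_i/\vartheta}$. Its gradient $\pi(s)$ is a probability vector, and the map $\pi$ is monotone and $1/\vartheta$-Lipschitz.

Let $x^\circ$ minimize $\frac12\|x\|^2+\operatorname{smax}(Ax+b)$. Then $f(x^\circ)\le f^*+\delta/2$. By optimality, $x^\circ=-A^\top y^\circ$, where $y^\circ=\pi(b-AA^\top y^\circ)$.

By (T2) and (T1), compute $B\in\mathbb R^{n\times m}$ with $m=\tilde O(n)$, entries of size $\tilde O(m^{-1/2})$, and $AA^\top\preceq BB^\top\preceq2AA^\top$. Let $E=BB^\top-AA^\top$, so that $0\preceq E\preceq\frac12BB^\top$. We can apply $E$ to a vector in time $\tilde O(nd)$ without forming it.

Given a probability vector $y$, let $\zeta$ minimize
$$\tfrac12\|\zeta\|^2+\operatorname{smax}(B\zeta+b+Ey),\tag{8}$$
and put $y^+=\pi(B\zeta+b+Ey)$. Optimality gives $\zeta=-B^\top y^+$. Hence
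$$y^+=\pi(b+Ey-BB^\top y^+),\qquad y^\circ=\pi(b+Ey^\circ-BB^\top y^\circ).$$
By monotonicity of $\pi$,
$$\|B^\top(y^+-y^\circ)\|^2\le\langle y^+-y^\circ,E(y-y^\circ)\rangle\le\tfrac12\|B^\top(y^+-y^\circ)\|\,\|B^\top(y-y^\circ)\|.$$
So the map $y\mapsto y^+$ at least halves $\|B^\top(y-y^\circ)\|$.

The function (8) is $1$-strongly convex and $\tilde O(1+1/(m\delta))$-coordinate-smooth. Its error at $0$ is at most 1, because the rows of $B$ have norm at most $\sqrt2$. If we maintain the products of $B$ with the stored vectors, a step of (T3) costs $O(n+m)$. So in time $\tilde O(nd+n^{3/2}/\sqrt\delta)$ we find $\zeta$ to any inverse-polynomial accuracy, with high probability. Since $\pi$ is Lipschitz, this gives a probability vector $\hat y$ with $\|B^\top(\hat y-y^+)\|\le\delta/20$.

Start from the uniform vector and iterate $y\leftarrow\hat y$. After $O(\log(1/\delta))$ rounds, $\|B^\top(y-y^\circ)\|\le\delta/4$. The point $x=-A^\top y$ then satisfies $\|x-x^\circ\|\le\delta/4$. Both points lie in the unit ball, where $f$ is $2$-Lipschitz. Hence $f(x)\le f^*+\delta$. ∎

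## 6. Proof of Corollary 2

Assume $\varepsilon\le\frac12$.

**MinEB.** The case where all points coincide is trivial. Otherwise, translate and scale the points $p_i$ so that $p_1=0$ and $\max_i\|p_i\|=1$. The function $f(x)=\max_i\frac12\|x-p_i\|^2$ has the form in Theorem 1, and $f^*\ge\frac18$. With $\delta=\varepsilon/4$ we get $f(x)\le(1+2\varepsilon)f^*$. So the radius at $x$ is at most $1+\varepsilon$ times the optimum.

**MaxIB.** Write the halfspaces as $\langle a_i,x\rangle+b_i\ge0$, with $\|a_i\|=1$ and $b_i\ge0$. Let $r(x)=\min_i(\langle a_i,x\rangle+b_i)$ have maximum $r^*>0$ at $x^*$. The polytope has diameter at most $2\alpha r^*$, so $\|x^*\|\le2\alpha r^*$.

For a guess $\beta>0$, put $\varrho=\varepsilon/(4\alpha^2\beta)$ and minimize $\frac\varrho2\|x\|^2-r(x)$ to additive error $\varepsilon\beta/2$. After multiplying by $\varrho$ and substituting $x'=\varrho x$, this is Theorem 1 with $\delta=\varepsilon^2/(8\alpha^2)$. *Accept* the guess if the output has $r(x)\ge(1-\varepsilon)\beta$. Every $\beta\le r^*$ is accepted, because the point $(\beta/r^*)x^*$ has norm at most $2\alpha\beta$ and, by concavity, has $r\ge\beta$.

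It remains to find a good guess. By boundedness, some irredundant constraint has $\langle a_i,x^*\rangle\le0$, and so $b_i\ge r^*$. Its hyperplane touches the polytope, so $b_i\le2\alpha r^*$. Hence one of the numbers $b_i2^{-j}$, with $b_i>0$ and $0\le j\le\lceil\log_22\alpha\rceil$, lies in $(r^*/2,r^*]$.

Run binary search over these numbers with accuracy $\frac12$, moving up on acceptance. This finds an accepted guess $\beta_0\in(r^*/2,2r^*]$. A second binary search, with accuracy $\varepsilon$ over the numbers $(1+\varepsilon)^j\beta_0/2$ in $[\beta_0/2,2\beta_0]$, finds an accepted guess $\beta\ge r^*/(1+\varepsilon)$. Its output has $r(x)\ge(1-2\varepsilon)r^*$. Rescaling $\varepsilon$ gives the claim.

**Maximum margin.** Let $\gamma\ge0$ be the optimum. Apply Theorem 1 to $f(x)=\frac12\|x\|^2-\min_i\langle a_i,x\rangle$ with $\delta=\varepsilon^2/2$. Note that $f^*\le-\gamma^2/2$. If the output has $f(x)\ge0$, then $\gamma\le\varepsilon$ and we return $0$. Otherwise $x/\|x\|$ has some margin $\gamma'>0$, and $f(x)\ge-\gamma'^2/2$. Therefore $\gamma'^2\ge\gamma^2-\varepsilon^2$, which gives $\gamma'\ge\gamma-\varepsilon$. ∎
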